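\documentclass{article}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\Mf}{\mathcal{M}_{\mathrm{fin}}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\cost}[1]{\langle #1 \rangle}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\aux}{\mathsf{aux}}
\newcommand{\Ninf}{\mathbb{N}_\infty}

\title{Execution Time of $\lambda$-Terms via Cost Functions:\\ A Short Proof of de Carvalho's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
De Carvalho proved that the number of steps of Krivine's machine is determined by the size of non-idempotent intersection type derivations and, for the application of one closed normal term to another, by the relational semantics of the two terms. We give a short, self-contained proof of these results, for head normal forms and for normal forms. It uses three min-plus identities, one for each typing rule, and one induction on normal terms.
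\end{abstract}

\section{Introduction}

The purpose of this paper is to give a short proof of de Carvalho's theorem \cite{dC}, which recovers the execution time of an application from the denotations of the function and of its argument.

Time is counted in steps of Krivine's machine \cite{KAM}. There are two versions of the machine. The first stops at a head normal form and takes $l_h(t)$ steps on the term $t$. The second continues to the normal form and takes $l_\beta(t)$ steps. The denotation $\sem{t}$ is taken in the multiset based relational model, and it is the set of typings of $t$ in a non-idempotent intersection type system, System $R$. Two questions are answered in \cite{dC}:
\begin{enumerate}
\item[1)] How can $l_h(t)$ and $l_\beta(t)$ be read off the type derivations of $t$?
\item[2)] For $v$ and $u$ closed and normal, how can $l_h((v)u)$ and $l_\beta((v)u)$ be read off the sets $\sem{v}$ and $\sem{u}$ alone?
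\end{enumerate}
The answer to 1) is that execution time is the least size of a derivation, with a restriction on the conclusion in the case of $l_\beta$. The answer to 2) is the main theorem: when there are infinitely many atomic types, $l_h((v)u)$ is the infimum of
$$|(a,\alpha)| + |a'| + 1$$
over the types $(a,\alpha) \in \sem{v}$ and the multisets $a'$ of elements of $\sem{u}$ such that $a$ and $a'$ are unifiable. A similar formula gives $l_\beta((v)u)$.

The original answer to 1) relies on termination theorems for the machines, invariance of typing under $\beta$-conversion, a reducibility argument, and a type system for closures and states, whose derivations are transformed forwards and backwards along each transition. Later treatments are more streamlined, but still transport derivations in both directions. The paper \cite{AGK}, which counts reduction steps, proves a substitution lemma, subject reduction, an anti-substitution lemma and subject expansion. The paper \cite{ADV}, which studies a machine for closed weak evaluation, extends the typing rules to the data structures of the machine.

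Here closures and states are not typed. We attach to a closure a \emph{cost function}, which gives the least cost of using it at each type. The three typing rules become three identities between cost functions (Lemma~\ref{lem:identities}). They provide a number, attached to each configuration, that drops by exactly one at every step (Proposition~\ref{prop:step}). Such a number can only be the execution time. This gives both inequalities at once, for both machines and for finite as well as infinite runs. The arithmetic is that of the relational model weighted over the tropical semiring, used in \cite{LMMP} to count steps in a non-deterministic PCF; see also \cite{BP}. Our uniform treatment of free variables is suggested by the reducibility method \cite{Krivine}.

The passage from 1) to 2) has been reworked by Accattoli \cite{Acc}, whose paper is the closest to ours; it measures $\beta$-steps and the size of the normal form instead of machine steps. Both \cite{dC} and \cite{Acc} represent a derivation of a normal term as an instance of a generic one, called a \emph{ground deduction} (after \cite{CDV}) or a \emph{dry derivation}. Atoms must then be kept distinct, so that the substitutions obtained for the different pieces can be merged. We keep their idea of replacing the result type of each head variable by an atom, but we choose the substitution \emph{first} and the atoms afterwards (Lemma~\ref{lem:normal}). No freshness condition, renaming or auxiliary type system is then needed. As a by-product, we obtain a bound on the number of atoms required and a single unifier that serves for all $v$ and $u$.

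The proof invokes no result from the literature. In particular it does not use, and we do not reprove, the classical fact that the machines halt exactly on the (head) normalizable terms.

Section~\ref{sec:machine} defines the machines, and Section~\ref{sec:types} the semantics and System $R$. Section~\ref{sec:quant} contains the proofs. Theorem~\ref{th:derivations} answers question 1) and Theorem~\ref{th:main} answers question 2). In the numbering of the arXiv version of \cite{dC}, the former is Theorems 6.11 and 6.18, the latter is Theorem 6.30, and our Corollary~\ref{cor:bound} is Theorem 6.23.

\paragraph*{Notations}
We write $(v)u$ for application and $(v)u_1 \ldots u_q$ for iterated application. The set of variables is $\mathcal{V}$. Terms are taken as written, without $\alpha$-conversion. The set of finite multisets over $X$ is $\Mf(X)$; multisets are written in square brackets and added with $+$.

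We set $\Ninf = \mathbb{N} \cup \{\infty\}$, with $\inf \emptyset = \infty$. In $\Ninf$ every finite infimum is attained, and the infimum of a finite sum of independently chosen terms is the sum of the infima.

\section{Krivine's machine}\label{sec:machine}

Closures and environments are defined by mutual induction. A \emph{closure} is a pair $(t,e)$ of a $\lambda$-term and an environment. An \emph{environment} is a finite partial map from variables to closures. We write $e[x := c]$ for $e$ updated at $x$, and $e \setminus x$ for $e$ with $x$ removed from its domain. The closure $c = (t,e)$ stands for the term $\overline{c}$ obtained from $t$ by substituting $\overline{e(x)}$ for each $x \in \dom(e)$.

A \emph{stack} $\pi$ is a finite sequence of closures; $\epsilon$ is the empty stack and $c . \pi$ is $\pi$ with $c$ on top. A \emph{state} $s$ is a non-empty stack. A \emph{configuration} is a $\lambda$-term whose leaves may be states:
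$$k ::= s \mid x \mid \lambda x. k \mid (k)k .$$

\begin{definition}\label{def:machine}
A step of the machine $\mu \in \{h, \beta\}$ rewrites the leftmost state of a configuration. The following rules are common to both machines:
\begin{align*}
(x,e) . \pi &\succ e(x) . \pi \quad \text{if } x \in \dom(e) \tag{lookup}\\
((v)u,e) . \pi &\succ (v,e) . (u,e) . \pi \tag{push}\\
(\lambda x.t,e) . c . \pi &\succ (t,e[x:=c]) . \pi \tag{pop}\\
(\lambda x.t,e) . \epsilon &\succ \lambda x. ((t,e \setminus x) . \epsilon) \tag{enter}
\end{align*}
The last rule applies when $x \notin \dom(e)$:
\begin{equation*}
((x,e), c_1, \ldots, c_q) \succ
\begin{cases}
(x) \overline{c_1} \ldots \overline{c_q} & \text{if } \mu = h, \\
(x) (c_1 . \epsilon) \ldots (c_q . \epsilon) & \text{if } \mu = \beta .
\end{cases} \tag{head}
\end{equation*}
We denote by $l_\mu(t) \in \Ninf$ the number of steps of the machine $\mu$ started on $(t,\emptyset) . \epsilon$.
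\end{definition}

Exactly one rule applies to each state. Hence a machine halts precisely when its configuration contains no state.

\begin{rem}
These are the machines of \cite[Definitions 2.4 and 2.11]{dC}, with two differences of presentation. First, \cite{dC} imposes a variable convention, which ensures that $x \notin \dom(e)$ in (pop) and (enter); our rules then coincide with the rules given there, and we shall not need the convention. Second, the clause of Definition 2.11 for steps inside an argument is printed only for the first argument of the head variable. The accompanying text and the proofs evaluate all the arguments, and so do we.
\end{rem}

\begin{ex}\label{ex:run}
On $(\lambda x.(x)x)\lambda y.y$, both machines perform the nine steps push, pop, push, lookup, pop, lookup, lookup, enter, head, and return $\lambda y.y$.
\end{ex}

\section{Semantics and intersection types}\label{sec:types}

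\subsection{System $R$ and the relational semantics}

Fix a non-empty set $A$ of \emph{atoms}, none of which is a pair. The set $D$ of \emph{types} is the least set such that $D = A \cup (\Mf(D) \times D)$. We abbreviate $(b_1, (b_2, \ldots (b_q, \alpha) \ldots))$ to $b_1 \ldots b_q \alpha$.

A \emph{context} $\Gamma$ maps variables to elements of $\Mf(D)$, and all but finitely many of them to $[]$. Contexts are added pointwise. The context $x : a$ maps $x$ to $a$ and the other variables to $[]$. We write $\Gamma, x : a$ for $\Gamma + (x : a)$ when $\Gamma(x) = []$; given $x$, every context has this form in exactly one way.

\begin{definition}
System $R$ has three rules, where $n \geq 0$:
$$\frac{}{x : [\alpha] \vdash x : \alpha} \qquad\qquad
\frac{\Gamma, x : a \vdash t : \alpha}{\Gamma \vdash \lambda x.t : (a,\alpha)}$$
$$\frac{\Gamma_0 \vdash v : ([\alpha_1, \ldots, \alpha_n], \alpha) \qquad \Gamma_1 \vdash u : \alpha_1 \quad \ldots \quad \Gamma_n \vdash u : \alpha_n}{\Gamma_0 + \Gamma_1 + \ldots + \Gamma_n \vdash (v)u : \alpha}$$
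The \emph{size} $|\Pi|$ of a derivation $\Pi$ is its number of nodes.
\end{definition}

The relational semantics of a term is the set of pairs $(\Gamma,\alpha)$ given by
\begin{align*}
\sem{x} &= \{ (x : [\alpha], \alpha) \mid \alpha \in D \}, \\
\sem{\lambda x.t} &= \{ (\Gamma, (a,\alpha)) \mid ((\Gamma, x : a), \alpha) \in \sem{t} \}, \\
\sem{(v)u} &= \{ (\Gamma_0 + \ldots + \Gamma_n, \alpha) \mid (\Gamma_0, ([\alpha_1, \ldots, \alpha_n], \alpha)) \in \sem{v} \\
& \hspace{4cm} \text{and } (\Gamma_i, \alpha_i) \in \sem{u} \text{ for } 1 \leq i \leq n \} .
\end{align*}
These clauses restate the three rules, so $(\Gamma,\alpha) \in \sem{t}$ if and only if $\Gamma \vdash t : \alpha$ is derivable. The rules give $\Gamma(x) = []$ whenever $x$ is not free in $t$. For $t$ closed, we therefore regard $\sem{t}$ as a subset of $D$.

A \emph{substitution} is a map $\sigma : D \to D$ such that $\sigma(a,\alpha) = (\sigma a, \sigma \alpha)$, where $\sigma$ acts elementwise on multisets, and hence on contexts. Every map $A \to D$ extends to a unique substitution. A substitution sends each instance of a rule to an instance of the same rule. It thus turns a derivation of $\Gamma \vdash t : \alpha$ into a derivation of $\sigma\Gamma \vdash t : \sigma\alpha$ of the same size.

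\subsection{The typings associated with each machine}

\begin{definition}\label{def:polar}
We set $D_h^+ = D_h^- = D$. The sets $D_\beta^+$ and $D_\beta^-$ both contain $A$, and are defined on pairs by induction:
\begin{align}
(a,\alpha) \in D_\beta^+ &\iff a \in \Mf(D_\beta^-) \text{ and } \alpha \in D_\beta^+ , \label{eq:plus}\\
(a,\alpha) \in D_\beta^- &\iff a \in \Mf(D_\beta^+), \ a \neq [] \text{ and } \alpha \in D_\beta^- . \label{eq:minus}
\end{align}
For $\mu \in \{h,\beta\}$, we denote by $\Delta_\mu(t)$ the set of derivations of judgements $\Gamma \vdash t : \alpha$ such that $\alpha \in D_\mu^+$ and $\Gamma(x) \in \Mf(D_\mu^-)$ for all $x$.
\end{definition}

Note that \eqref{eq:plus} also holds with $h$ in place of $\beta$, and that $\Delta_h(t)$ is the set of all derivations for $t$. In \cite{dC}, the sets $D_\beta^+$, $D_\beta^-$ and $\Delta_\beta(t)$ are called $D^{\mathsf{ex}}$, $\overline{D^{\mathsf{ex}}}$ and $\Delta^{\mathsf{ex}}(t)$.

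\section{Quantitative results}\label{sec:quant}

Throughout this section we fix $\mu \in \{h,\beta\}$ and write $D^+$, $D^-$ for $D_\mu^+$, $D_\mu^-$.

\subsection{Cost functions}

A \emph{cost function} is a map $f : D \to \Ninf$. We extend it to multisets by $f([\alpha_1, \ldots, \alpha_n]) = \sum_{i} f(\alpha_i)$; in particular $f([]) = 0$. Cost functions are applied to one another by the formula
$$(f * g)(\alpha) = \inf_{a \in \Mf(D)} \big( f(a,\alpha) + g(a) \big) .$$
The operation $*$ associates to the left. Clearly $(1+f) * g = 1 + (f * g)$.

A \emph{valuation} $\rho$ assigns a cost function $\rho(x)$ to each variable $x$. The cost of a context is $\rho(\Gamma) = \sum_{x} \rho(x)(\Gamma(x))$, so that $\rho(\Gamma + \Gamma') = \rho(\Gamma) + \rho(\Gamma')$.

\begin{definition}
The \emph{$\rho$-weight} of a derivation $\Pi$ of $\Gamma \vdash t : \alpha$ is $|\Pi| + \rho(\Gamma)$. We define the cost function $t^\rho$ by letting $t^\rho(\alpha)$ be the infimum of the $\rho$-weights of the derivations that give $t$ the type $\alpha$, in any context.
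\end{definition}

\begin{lemma}\label{lem:identities}
For every valuation $\rho$ and every cost function $g$, we have
\begin{enumerate}
\item[(i)] $x^\rho = 1 + \rho(x)$;
\item[(ii)] $((v)u)^\rho = 1 + (v^\rho * u^\rho)$;
\item[(iii)] $(\lambda x.t)^\rho * g = 1 + t^{\rho[x:=g]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We evaluate both sides at a type $\alpha$.

(i) The only derivation giving $x$ the type $\alpha$ is the axiom, of weight $1 + \rho(x)(\alpha)$.

(ii) A derivation giving $(v)u$ the type $\alpha$ consists of a multiset $a = [\alpha_1, \ldots, \alpha_n]$, a derivation giving $v$ the type $(a,\alpha)$, and derivations giving $u$ the types $\alpha_1, \ldots, \alpha_n$. Its weight is $1$ plus the sum of their weights. Once $a$ is fixed, these derivations are chosen independently, so the infimum of the weights is $1 + v^\rho(a,\alpha) + u^\rho(a)$. Now take the infimum over $a$.

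(iii) The left side is the infimum of $|\Pi| + \rho(\Gamma) + g(a)$ over all $a$, all $\Gamma$ and all derivations $\Pi$ of $\Gamma \vdash \lambda x.t : (a,\alpha)$. Deleting the last rule is a bijection from these derivations onto the derivations giving $t$ the type $\alpha$. It lowers the size by $1$ and changes the context into $\Gamma, x : a$, whose cost under $\rho[x:=g]$ is $\rho(\Gamma) + g(a)$.
\end{proof}

\subsection{Execution time and the size of derivations}

A variable with no value in the environment will be available at no cost, but only at the types in $D^-$. So let $\iota$ be the cost function equal to $0$ on $D^-$ and to $\infty$ elsewhere. Then $\iota(a) = 0$ if $a \in \Mf(D^-)$, and $\iota(a) = \infty$ otherwise.

\begin{definition}
The cost function of a closure is defined by induction on the closure:
$$\cost{t,e} = t^{\rho_e}, \qquad \text{where } \rho_e(x) = \begin{cases} \cost{e(x)} & \text{if } x \in \dom(e), \\ \iota & \text{otherwise.} \end{cases}$$
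The \emph{potential} of a state $s = (c_0, \ldots, c_q)$ is
$$W(s) = \inf_{\alpha \in D^+} \big( \cost{c_0} * \cost{c_1} * \ldots * \cost{c_q} \big)(\alpha) .$$
The potential $W(k)$ of a configuration $k$ is the sum of the potentials of the states at its leaves, counted with multiplicity. It is $0$ if there are none.
\end{definition}

\begin{prop}\label{prop:step}
If the machine $\mu$ goes from $k$ to $k'$ in one step, then $W(k) = 1 + W(k')$.
\end{prop}

\begin{proof}
Since $W$ is a sum over the leaves, we may assume that $k$ is a state $s$.

\emph{Rules (lookup), (push) and (pop).} The three parts of Lemma~\ref{lem:identities} give respectively
\begin{align*}
\cost{x,e} &= 1 + \cost{e(x)}, \\
\cost{(v)u,e} &= 1 + (\cost{v,e} * \cost{u,e}), \\
\cost{\lambda x.t,e} * \cost{c} &= 1 + \cost{t,e[x:=c]} .
\end{align*}
Apply both sides to the cost functions of the closures of $\pi$, and take the infimum over $D^+$.

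\emph{Rule (enter).} Set $f = \cost{\lambda x.t,e}$. No derivation gives an abstraction an atomic type, so $f$ is infinite on $A$. By \eqref{eq:plus},
$$W(s) = \inf_{\alpha \in D^+} \ \inf_{a \in \Mf(D^-)} f(a,\alpha) = \inf_{\alpha \in D^+} (f * \iota)(\alpha) .$$
Since $\rho_e[x := \iota] = \rho_{e \setminus x}$, Lemma~\ref{lem:identities}(iii) gives $f * \iota = 1 + \cost{t, e \setminus x}$. Hence $W(s) = 1 + W(k')$.

\emph{Rule (head).} Here $\cost{x,e} = 1 + \iota$ by Lemma~\ref{lem:identities}(i). Unfolding $*$, we get
$$W(s) = 1 + \inf \Big\{ \sum_{i=1}^q \cost{c_i}(b_i) \ \Big| \ \alpha \in D^+ \text{ and } b_1 \ldots b_q \alpha \in D^- \Big\} .$$
If $\mu = h$, we can take every $b_i$ empty. Thus $W(s) = 1$, while $k'$ contains no state.

If $\mu = \beta$, then by \eqref{eq:minus} the constraint says that $\alpha \in D^+ \cap D^-$, which any atom satisfies, and that each $b_i$ is a non-empty multiset over $D^+$. Costs are non-negative, so it is enough to consider singletons $b_i$. Therefore
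$$W(s) = 1 + \sum_{i=1}^q \inf_{\delta \in D^+} \cost{c_i}(\delta) = 1 + \sum_{i=1}^q W(c_i . \epsilon) = 1 + W(k') . \qedhere$$
\end{proof}

\begin{theorem}\label{th:derivations}
For every $\lambda$-term $t$, we have $l_\mu(t) = \inf \{ |\Pi| \mid \Pi \in \Delta_\mu(t) \}$.
\end{theorem}

\begin{proof}
Let $k_0 = (t,\emptyset) . \epsilon$. The cost $\rho_\emptyset(\Gamma)$ is $0$ if all the types in $\Gamma$ belong to $D^-$, and $\infty$ otherwise. So the right side is $W(k_0)$.

If the machine reaches $k_n$ after $n$ steps, then $W(k_0) = n + W(k_n)$ by Proposition~\ref{prop:step}. If it halts at $k_n$, then $k_n$ contains no state, and $W(k_0) = n$. If it never halts, then $W(k_0) \geq n$ for every $n$, and $W(k_0) = \infty$.
\end{proof}

\subsection{Execution time and the size of types}

We use the size of types introduced in \cite{dC}.

\begin{definition}
For $\gamma \in A$, we set $|\gamma| = 1$ and $\aux(\gamma) = 0$. For pairs, we set
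$$|(a,\alpha)| = \aux(a) + |\alpha| + 1 \qquad \text{and} \qquad \aux(a,\alpha) = |a| + \aux(\alpha) + 1 ,$$
both functions being extended additively to multisets and to contexts. Finally, we set $\|\Gamma,\alpha\| = \aux(\Gamma) + |\alpha|$.
\end{definition}

\begin{lemma}\label{lem:normal}
Let $t$ be a normal term and let $\Pi$ be a derivation of $\Gamma \vdash t : \alpha$.
\begin{enumerate}
\item[(i)] We have $|\Pi| \leq \|\Gamma,\alpha\|$.
\item[(ii)] Let $\theta$ be a substitution such that $\theta(A)$ contains the type $\delta$ of every judgement $\Gamma' \vdash t' : \delta$ in $\Pi$. Then there is $(\Gamma^\circ,\alpha^\circ) \in \sem{t}$ such that
$$\theta\Gamma^\circ = \Gamma, \qquad \theta\alpha^\circ = \alpha \qquad \text{and} \qquad \|\Gamma^\circ,\alpha^\circ\| = |\Pi| .$$
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both parts by induction on $t$. The hypothesis on $\theta$ is inherited by subderivations.

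\emph{Case $t = \lambda x.t'$.} The abstraction rule adds $1$ to the size of a derivation. It also adds $1$ to the size of the typing, since $\|\Gamma,(a,\delta)\| = \|(\Gamma, x : a),\delta\| + 1$, and it commutes with $\theta$. Hence (i) follows from the induction hypothesis. For (ii), apply this rule to the typing of $t'$ given by the induction hypothesis.

\emph{Case $t = (x)u_1 \ldots u_q$, with $q \geq 0$.} The derivation $\Pi$ is made of an axiom giving $x$ a type $b_1 \ldots b_q \alpha$, of $q$ application rules, and of derivations $\Pi_{ij}$ of $\Gamma_{ij} \vdash u_i : \delta_{ij}$, where $b_i = [\delta_{i1}, \ldots, \delta_{in_i}]$. Thus
$$|\Pi| = 1 + q + \sum_{i,j} |\Pi_{ij}| \qquad \text{and} \qquad \Gamma = (x : [b_1 \ldots b_q \alpha]) + \sum_{i,j} \Gamma_{ij} .$$
As $\aux(b_1 \ldots b_q \alpha) = \aux(\alpha) + q + \sum_{i,j} |\delta_{ij}|$, we obtain
\begin{equation}\label{eq:count}
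\|\Gamma,\alpha\| = \big( |\alpha| + \aux(\alpha) \big) + q + \sum_{i,j} \|\Gamma_{ij},\delta_{ij}\| .
\end{equation}
Part (i) follows from the induction hypothesis and $|\alpha| \geq 1$.

For (ii), choose an atom $\alpha^\circ$ with $\theta\alpha^\circ = \alpha$, and let $(\Gamma_{ij}^\circ,\delta_{ij}^\circ) \in \sem{u_i}$ be given by the induction hypothesis for $\Pi_{ij}$. Set
$$b_i^\circ = [\delta_{i1}^\circ, \ldots, \delta_{in_i}^\circ] \qquad \text{and} \qquad \Gamma^\circ = (x : [b_1^\circ \ldots b_q^\circ \alpha^\circ]) + \sum_{i,j} \Gamma_{ij}^\circ .$$
An axiom and $q$ application rules show that $(\Gamma^\circ,\alpha^\circ) \in \sem{t}$, and we have $\theta\Gamma^\circ = \Gamma$. Since $|\alpha^\circ| + \aux(\alpha^\circ) = 1$, the computation \eqref{eq:count} for this new typing gives $\|\Gamma^\circ,\alpha^\circ\| = 1 + q + \sum_{i,j} |\Pi_{ij}| = |\Pi|$.
\end{proof}

\begin{definition}
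For $X, Y \subseteq D$, let $\mathcal{U}_\mu(X,Y)$ be the set of the pairs $((a,\alpha),a')$ in $(X \setminus A) \times \Mf(Y)$ such that some substitution $\sigma$ satisfies $\sigma a = \sigma a'$ and $\sigma\alpha \in D_\mu^+$.
\end{definition}

The last condition is vacuous for $\mu = h$. The sets $\mathcal{U}_h$ and $\mathcal{U}_\beta$ are the sets $\mathcal{U}$ and $\mathcal{U}^{\mathsf{ex}}$ of \cite{dC}.

\begin{prop}\label{prop:upper}
Let $v$ and $u$ be closed normal terms. For every $((a,\alpha),a') \in \mathcal{U}_\mu(\sem{v},\sem{u})$, we have $l_\mu((v)u) \leq |(a,\alpha)| + |a'| + 1$.
\end{prop}

\begin{proof}
Let $\sigma$ be as in the definition. Take a derivation of $\vdash v : (a,\alpha)$ and, for each element $\alpha'$ of $a'$ counted with multiplicity, a derivation of $\vdash u : \alpha'$. By Lemma~\ref{lem:normal}(i), their total size is at most $|(a,\alpha)| + |a'|$. Apply $\sigma$ to all of them. As $\sigma a = \sigma a'$, one application rule joins the results into a derivation of $\vdash (v)u : \sigma\alpha$. This derivation belongs to $\Delta_\mu((v)u)$, and we conclude by Theorem~\ref{th:derivations}.
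\end{proof}

The following bound of \cite{dC} is not needed for the main theorem.

\begin{corollary}\label{cor:bound}
Let $v$ and $u$ be closed normal terms. If $(a,\alpha) \in \sem{v}$, $a \in \Mf(\sem{u})$ and $\alpha \in D_\mu^+$, then $l_\mu((v)u) \leq 2|a| + |\alpha| + 2$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:upper}, with $a' = a$ and $\sigma$ the identity, gives the bound $\aux(a) + |a| + |\alpha| + 2$. Set $d = |\cdot| - \aux$, so that $d(b,\delta) = d(\delta) - d(b)$. Each of the three rules preserves the property that $d(\Gamma) = d(\delta)$ in a judgement $\Gamma \vdash t : \delta$. Since $u$ is closed, $d$ vanishes on $\sem{u}$, and so $\aux(a) = |a|$.
\end{proof}

\subsection{The exact execution time}

\begin{theorem}\label{th:main}
Suppose that $A$ is infinite. For $\mu \in \{h,\beta\}$ and for all closed normal terms $v$ and $u$,
$$l_\mu((v)u) = \inf \big\{ |(a,\alpha)| + |a'| + 1 \ \big| \ ((a,\alpha),a') \in \mathcal{U}_\mu(\sem{v},\sem{u}) \big\} .$$
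For finite $A$, the equality still holds if $l_\mu((v)u)$ is infinite or at most $\mathsf{Card}(A)$.
\end{theorem}

\begin{proof}
Set $l = l_\mu((v)u)$. Proposition~\ref{prop:upper} gives the inequality $\leq$, which settles the case $l = \infty$.

Let $l$ be finite. By Theorem~\ref{th:derivations}, there is a derivation $\Pi$ of size $l$ of a judgement $\vdash (v)u : \delta$ with $\delta \in D^+$. Its last rule joins a derivation $\Pi_0$ of $\vdash v : ([\delta_1, \ldots, \delta_n],\delta)$ and derivations $\Pi_i$ of $\vdash u : \delta_i$, for $1 \leq i \leq n$.

The derivation $\Pi$ has $l$ judgements and $A$ has at least $l$ elements. We can therefore choose a substitution $\theta$ such that $\theta(A)$ contains the types of all these judgements. Applying Lemma~\ref{lem:normal}(ii) with this same $\theta$ to $\Pi_0, \ldots, \Pi_n$, we get $\alpha_0 \in \sem{v}$ and $\alpha_1, \ldots, \alpha_n \in \sem{u}$ such that
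$$\theta\alpha_0 = ([\delta_1, \ldots, \delta_n],\delta), \qquad \theta\alpha_i = \delta_i \ \ (1 \leq i \leq n), \qquad |\alpha_i| = |\Pi_i| \ \ (0 \leq i \leq n) .$$
A closed normal term is an abstraction, so $\alpha_0$ is a pair $(a,\alpha)$. Set $a' = [\alpha_1, \ldots, \alpha_n]$. Then $\theta a = \theta a'$ and $\theta\alpha = \delta \in D^+$. Hence $((a,\alpha),a') \in \mathcal{U}_\mu(\sem{v},\sem{u})$, and
$$|(a,\alpha)| + |a'| + 1 = \sum_{i=0}^n |\Pi_i| + 1 = l . \qedhere$$
\end{proof}

\begin{rem}
If $A$ is infinite, then $D$ has the same cardinality as $A$, so some substitution $\theta$ satisfies $\theta(A) = D$. The proof can use this $\theta$ for all $v$, $u$ and $\mu$. The theorem therefore remains true if the unifier $\sigma$ in the definition of $\mathcal{U}_\mu$ is required to be this one fixed substitution.
\end{rem}

The last example shows the construction at work on the term of Example~\ref{ex:run}.

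\begin{ex}
Take $v = \lambda x.(x)x$ and $u = \lambda y.y$. Let $\gamma_0$ and $\gamma_1$ be distinct atoms, and set $\delta = ([\gamma_0],\gamma_0)$. A derivation of $\vdash (v)u : \delta$ of size $9$ gives $v$ the type $([([\delta],\delta),\delta],\delta)$, and $u$ the types $([\delta],\delta)$ and $\delta$. Choose $\theta$ with $\theta\gamma_0 = \gamma_0$ and $\theta\gamma_1 = \delta$. Replacing the result type of each head variable by an atom, as in Lemma~\ref{lem:normal}, yields
$$(a,\alpha) = ([([\gamma_1],\gamma_1),\gamma_1],\gamma_1) \qquad \text{and} \qquad a' = [([\gamma_1],\gamma_1),([\gamma_0],\gamma_0)] .$$
We have $\theta a = \theta a'$ and $|(a,\alpha)| + |a'| + 1 = 4 + 4 + 1 = 9$. The atom $\gamma_1$ is used for both occurrences of $x$ and is shared between $a$ and $a'$. These types are not generic, and the argument does not need them to be.
\end{ex}

\begin{thebibliography}{9}

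\bibitem{Acc}
B.~Accattoli.
Semantic bounds and multi types, revisited.
In \emph{CSL 2024}, LIPIcs 288, 2024. arXiv:2311.18233.

\bibitem{ADV}
B.~Accattoli, U.~Dal Lago and G.~Vanoni.
Multi types and reasonable space.
\emph{Journal of Functional Programming} 36, article 5, 2026. arXiv:2207.08795.

\bibitem{AGK}
B.~Accattoli, S.~Graham-Lengrand and D.~Kesner.
Tight typings and split bounds.
\emph{Proceedings of the ACM on Programming Languages} 2 (ICFP), 2018. arXiv:1807.02358.

\bibitem{BP}
D.~Barbarossa and P.~Pistone.
Tropical mathematics and the lambda-calculus I: metric and differential analysis of effectful programs.
In \emph{CSL 2024}, LIPIcs 288, 14:1--14:23, 2024.

\bibitem{dC}
D.~de Carvalho.
Execution time of $\lambda$-terms via denotational semantics and intersection types.
arXiv:0905.4251, 2009. Journal version in \emph{Mathematical Structures in Computer Science} 28(7), 2018.

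\bibitem{CDV}
M.~Coppo, M.~Dezani-Ciancaglini and B.~Venneri.
Principal type schemes and $\lambda$-calculus semantics.
In \emph{To H.~B.~Curry: Essays on Combinatory Logic, Lambda Calculus and Formalism}. Academic Press, 1980.

\bibitem{Krivine}
J.-L.~Krivine.
\emph{Lambda-Calculus, Types and Models}.
Ellis Horwood, 1993.

\bibitem{KAM}
J.-L.~Krivine.
A call-by-name lambda-calculus machine.
\emph{Higher-Order and Symbolic Computation} 20(3), 199--207, 2007.

\bibitem{LMMP}
J.~Laird, G.~Manzonetto, G.~McCusker and M.~Pagani.
Weighted relational models of typed lambda-calculi.
In \emph{LICS 2013}, 301--310, 2013.

\end{thebibliography}

\end{document}
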